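\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathtools,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{step}{Step}
\newtheorem{mainth}{Theorem}
\renewcommand{\themainth}{\Alph{mainth}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\varphi}
\newcommand{\n}{\lVert\cdot\rVert}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\uS}{\mathcal{S}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spn}{span}

\begin{document}
\title[Smooth and polyhedral norms via compact sets]{Smooth and polyhedral norms via\\ discrete families of compact sets}
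\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dantas, H\'ajek, and Russo proved that, on the linear span of a fundamental biorthogonal system, every equivalent norm can be approximated by polyhedral LFC norms, by $C^\infty$-smooth LFC norms, and by $C^1$-smooth LUR norms, and that this span has locally finite, $\sigma$-uniformly discrete $C^\infty$-smooth LFC partitions of unity. We give a short and self-contained proof of the whole theorem. It rests on the observation that the span is covered by countably many uniformly discrete families of compact sets, and that these sets can be treated independently of one another.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
A Banach space whose norm is Fr\'echet smooth, or polyhedral, or locally depends on finitely many coordinates (LFC), must be an Asplund space; see \cite{DGZ, HJ}. For incomplete normed spaces there is no such obstruction. Every normed space of countable dimension has a $C^\infty$-smooth LFC norm \cite{H} and a polyhedral one \cite{DFH}, and the linear span of a long unconditional basis has a $C^\infty$-smooth norm \cite{DHR0}. Dantas, H\'ajek, and Russo \cite{DHR} extended these results as follows.

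\begin{mainth}[\cite{DHR}]\label{Th A}
Suppose that $\{e_\alpha;\p_\alpha\}_{\alpha\in\Gamma}$ is a fundamental biorthogonal system in a Banach space $\X$. Then the space $\Y\coloneqq\spn\{e_\alpha\}_{\alpha\in\Gamma}$ has
\begin{enumerate}[\upshape(i)]
\item an equivalent norm that is polyhedral and LFC;
\item an equivalent norm that is $C^\infty$-smooth and LFC;
\item a bump function that is $C^\infty$-smooth and LFC;
\item locally finite, $\sigma$-uniformly discrete partitions of unity that consist of $C^\infty$-smooth and LFC functions;
\item an equivalent norm that is $C^1$-smooth and LUR.
\end{enumerate}
In addition, every equivalent norm on $\Y$ can be approximated by norms of each of the types \textup{(i)}, \textup{(ii)}, and \textup{(v)}.
\end{mainth}

The theorem applies, for example, to all separable or reflexive spaces $\X$ and to $\ell_\infty(\Gamma)$. By recent work \cite{DRRS}, clause (i) also yields locally finite tilings of $\Y$.

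The only proof we know of is the original one. It first passes to a bounded system, by a theorem of H\'ajek and Montesinos \cite{HM}, and to an LUR norm. Small slices are then cut off the unit ball. They are chosen by induction over the finite-dimensional coordinate subspaces, subject to seven conditions \cite[Claim~3.1]{DHR}, and an analysis of six cases shows that the choices made for different subspaces are compatible \cite[Fact~3.2]{DHR}. Clause (iv) is obtained by inspecting the proof of a theorem of Haydon \cite{Haydon}, and (v) by adapting a long construction of H\'ajek and Proch\'azka \cite{HP}.\smallskip

The purpose of this note is to give a simpler proof. We sort the vectors of $\Y$ according to their support \emph{and the size of their non-zero coordinates}. The resulting pieces are compact, and they fall into countably many uniformly discrete families (Fact~\ref{Fact: pieces}). The slices for one piece can then be chosen with no regard to the other pieces, so that the induction, the compatibility condition, and the boundedness of the system all become unnecessary. The same pieces give (iv) directly, and (v) follows by summing a series of norms provided by (ii). We use no results beyond the Hahn--Banach theorem and elementary calculus; in particular, the LUR norm that we start from is constructed here too.

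Several of the ideas are taken from earlier work. The plan of removing small slices from an LUR ball, and of using slightly larger slices for the smoothing, is that of \cite{DHR}. Splitting a sphere or a boundary into countably many parts and perturbing the $n$-th part by an amount that tends to $0$ is a familiar device in polyhedral renorming; see in particular \cite{FPST}, where finitely supported functionals are sorted by the cardinality of their support. Lemma~\ref{Lemma: LUR} is Troyanski's renorming \cite{T}, which is especially simple for finitely supported vectors, and its proof uses the argument of Deville's lemma \cite[\S VII.1]{DGZ}. Smoothing by a locally finite sum of convex functions, and the product formula for partitions of unity, are standard \cite[Chapters~5 and~7]{HJ}. The series used for (v) is the averaging method of John and Zizler \cite{JZ}, which also appears in \cite[\S 4]{HP}.\smallskip

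Section~\ref{Sec: prelim} introduces the compact pieces and the LUR norm. Clauses (i) and (ii) are proved in Section~\ref{Sec: main}, clauses (iii) and (iv) in Section~\ref{Sec: partitions}, and clause (v) in Section~\ref{Sec: C1 LUR}.

\section{Preliminary material}\label{Sec: prelim}
All spaces are real, and $\B_\Y$ and $\uS_\Y$ stand for the closed unit ball and the unit sphere of $(\Y,\n)$. We say that $\n$ is \emph{approximated} by norms of a given type if for each $\e>0$ some norm $N$ of this type satisfies $\n\leq N\leq(1+\e)\n$. A norm is \emph{polyhedral} if its restriction to each finite-dimensional subspace is the maximum of finitely many linear functionals. A function $f$ is \emph{LFC} if for each point there are a neighbourhood $\U$ and finitely many functionals in $\Y^*$ such that $f(y)=f(z)$ whenever $y,z\in\U$ are not separated by these functionals. Smoothness is meant in the Fr\'echet sense. For norms, smoothness and the LFC condition are only required away from the origin.

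\subsection{Convexity and slices}
For a seminorm $p$ we put
\[
Q_p(x,y)\coloneqq 2p(x)^2+2p(y)^2-p(x+y)^2\geq\big(p(x)-p(y)\big)^2\geq0 .
\]
If $p^2=\sum_j c_jp_j^2$ for some seminorms $p_j$ and constants $c_j>0$, then $Q_p=\sum_jc_jQ_{p_j}$; therefore
\begin{equation}\label{eq: Q}
Q_p(x,x_k)\to0\quad\Longrightarrow\quad Q_{p_j}(x,x_k)\to0\ \text{ for every } j.
\end{equation}
The norm $\n$ is \emph{locally uniformly rotund} (LUR) if $Q_{\n}(x,x_k)\to0$ implies $x_k\to x$. As the hypothesis forces $\|x_k\|\to\|x\|$, it is enough to check this for unit vectors $x,x_k$. A \emph{slice} is a set $S(\psi,\delta)\coloneqq\{y\in\B_\Y\colon\psi(y)>1-\delta\}$, where $\psi\in\uS_{\Y^*}$ and $\delta>0$.

\begin{fact}\label{Fact: slice}
Suppose that $\n$ is LUR, $x\in\uS_\Y$, $\psi\in\uS_{\Y^*}$, and $\psi(x)=1$. Then each neighbourhood of $x$ contains $S(\psi,\delta)$ for all small $\delta>0$.
\end{fact}
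\begin{proof}
If $x_k\in S(\psi,1/k)$, then $Q_{\n}(x,x_k)\leq4-(2-1/k)^2\to0$, so $x_k\to x$.
\end{proof}

\subsection{Fundamental biorthogonal systems}\label{Sec: systems}
From now on $\Y$ is as in Theorem~\ref{Th A}. Let $\n$ be any equivalent norm on $\Y$. Replacing $(e_\alpha,\p_\alpha)$ with $(\|\p_\alpha\|e_\alpha,\p_\alpha/\|\p_\alpha\|)$, we may assume that
\[
|\p_\alpha(y)|\leq\|y\|\qquad(y\in\Y,\ \alpha\in\Gamma).
\]
No bound on $\|e_\alpha\|$ is needed. The letters $A,B$ always denote finite, possibly empty, subsets of $\Gamma$, and $F_A\coloneqq\spn\{e_\alpha\}_{\alpha\in A}$. For $n\in\N$ we define the symmetric sets
\begin{align*}
K_{n,A}&\coloneqq\left\{y\in F_A\colon \tfrac1n\leq|\p_\alpha(y)|\leq n\text{ for all }\alpha\in A\right\},\\
T_{n,A}&\coloneqq\left\{y\in\Y\colon\dist(y,K_{n,A})<\tfrac1{3n}\right\}.
\end{align*}

\begin{fact}\label{Fact: pieces}
The sets $K_{n,A}$ are compact and cover $\Y$. Moreover, $\dist(T_{n,A},T_{n,B})\geq\frac1{3n}$ whenever $A\neq B$.
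\end{fact}
\begin{proof}
The set $K_{n,A}$ is closed and bounded in the finite-dimensional space $F_A$. A vector $y\in\Y$ lies in $K_{n,A}$ for $A=\{\alpha\colon\p_\alpha(y)\neq0\}$ and all large $n$. Finally, if $y\in K_{n,A}$, $z\in K_{n,B}$, and $\alpha$ belongs to exactly one of $A$ and $B$, then $\|y-z\|\geq|\p_\alpha(y-z)|\geq1/n$.
\end{proof}

\begin{lemma}[Troyanski]\label{Lemma: LUR}
The norm $\n$ is approximated by LUR norms.
\end{lemma}
\begin{proof}
Given $\e>0$, define seminorms $q_{m,A}$ and $p_{m,n}$ ($m,n\in\N$) and a norm $N$ by
\begin{gather*}
q_{m,A}(y)^2\coloneqq\sum_{\alpha\in A}\p_\alpha(y)^2+\frac1m\dist(y,F_A)^2,\qquad p_{m,n}\coloneqq\sup_{|A|\leq n}q_{m,A},\\
N^2\coloneqq\n^2+\e\sum_{m,n\in\N}\frac{2^{-m-n}}{n+1}\,p_{m,n}^2 .
\end{gather*}
Since $p_{m,n}^2\leq(n+1)\n^2$, we have $\n^2\leq N^2\leq(1+\e)\n^2$.

Suppose that $x\neq0$ and $Q_N(x,x_k)\to0$. Put $B\coloneqq\{\alpha\colon\p_\alpha(x)\neq0\}$, $n\coloneqq|B|$, and $c\coloneqq\min_{\alpha\in B}\p_\alpha(x)^2$. Fix $m\geq2\|x\|^2/c$ and write $q_A=q_{m,A}$ and $p=p_{m,n}$. A set $A\neq B$ with $|A|\leq n$ misses a point of $B$, so
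\begin{equation}\label{eq: gap}
q_A(x)^2\leq q_B(x)^2-c+\|x\|^2/m\leq p(x)^2-c/2 .
\end{equation}
Choose $A_k$ with $|A_k|\leq n$ and $p(x+x_k)^2\leq q_{A_k}(x+x_k)^2+1/k$. From $q_{A_k}(x_k)\leq p(x_k)$ and \eqref{eq: Q} we get
\[
2\big(p(x)^2-q_{A_k}(x)^2\big)+Q_{q_{A_k}}(x,x_k)\leq Q_p(x,x_k)+1/k\to0 .
\]
Both terms on the left are non-negative. Hence $A_k=B$ for large $k$, by \eqref{eq: gap}, and $Q_{q_B}(x,x_k)\to0$. As $x\in F_B$, this says that
\[
\sum_{\alpha\in B}\p_\alpha(x-x_k)^2+\frac1m\dist(x_k,F_B)^2\to0 .
\]
Thus the bounded projection $P\coloneqq\sum_{\alpha\in B}\p_\alpha(\cdot)e_\alpha$ onto $F_B$ satisfies $Px_k\to x$ and $\|x_k-Px_k\|\leq\|\mathrm{Id}-P\|\dist(x_k,F_B)\to0$. Therefore $x_k\to x$.
\end{proof}

\section{Proof of the main result}\label{Sec: main}
The idea is to cover the unit sphere by a family of slices that is locally finite in the \emph{open} unit ball. What is left of the ball after these slices are removed lies in the open ball, so locally it is described by finitely many functionals. To find such a family, we cover each set $K_{n,A}\cap\uS_\Y$ by finitely many slices that lie in $T_{n,A}$ and have depth less than $1/n$. Near a point of the open ball only finitely many values of $n$ matter, because of the depth, and for each of them only one set $A$ matters, because of Fact~\ref{Fact: pieces}.

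\begin{proof}[Proof of Theorem~\ref{Th A}\textup{(i)} and \textup{(ii)}]
By Lemma~\ref{Lemma: LUR}, it suffices to approximate an equivalent LUR norm $\n$ on $\Y$. We use the notation of Section~\ref{Sec: systems} for this norm and we fix $\e\in(0,1/2)$.

\begin{step}
Choice of the slices.
\end{step}

\begin{claim}\label{Claim: slices}
There are $\psi_i\in\uS_{\Y^*}$ and $\delta_i\in(0,\e]$, indexed by a set $I$, such that:
\begin{enumerate}[\upshape(a)]
\item the slices $S(\psi_i,\delta_i)$, $i\in I$, cover $\uS_\Y$;
\item if $\|y\|<1$, there are a neighbourhood $\U$ of $y$ and a finite set $J\subseteq I$ such that $|\psi_i|\leq1-2\delta_i$ on $\U$ for all $i\in I\setminus J$.
\end{enumerate}
\end{claim}

\begin{proof}[Proof of Claim~\ref{Claim: slices}]
Fix $n$ and $A$. By the Hahn--Banach theorem and Fact~\ref{Fact: slice}, each point of $K_{n,A}\cap\uS_\Y$ lies in a slice $S(\psi,\delta)$ such that
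\[
\delta\leq\e/n\qquad\text{and}\qquad S(\psi,2\delta)\subseteq T_{n,A}.
\]
Slices are open in $\B_\Y$, so finitely many of these, say $S(\psi_i,\delta_i)$ with $i\in I_{n,A}$, cover the compact set $K_{n,A}\cap\uS_\Y$. Let $I$ be the disjoint union of all the sets $I_{n,A}$. Then (a) holds, because the sets $K_{n,A}$ cover $\Y$.

If $\|y\|<1$, choose $m\in\N$ with $\|y\|<1-\frac1m$ and a neighbourhood $\U$ of $y$, of diameter less than $\frac1{3m}$, on which $\n<1-\frac1m$. Suppose that $i\in I_{n,A}$ and $|\psi_i(z)|>1-2\delta_i$ for some $z\in\U$. Then $\|z\|>1-\frac1n$, so $n<m$. Also, $z$ or $-z$ lies in $S(\psi_i,2\delta_i)$, so $\U$ meets the symmetric set $T_{n,A}$. By Fact~\ref{Fact: pieces}, for each $n<m$ this happens for at most one $A$. Hence there are only finitely many such indices $i$, which proves (b).
\end{proof}

\begin{step}
The polyhedral norm.
\end{step}

Define
\[
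\nu(y)\coloneqq\sup_{i\in I}\frac{|\psi_i(y)|}{1-\delta_i}\qquad(y\in\Y).
\]
By (a), this is a norm with
\begin{equation}\label{eq: nu}
\|y\|<\nu(y)\leq(1-\e)^{-1}\|y\|\qquad(y\neq0).
\end{equation}
So every non-zero vector has a multiple $y$ with $\|y\|<1<\nu(y)$. Take $\U$ and $J$ as in (b), and shrink $\U$ so that $\nu>1$ on $\U$. On $\U$ the terms with $i\notin J$ are at most $1$, whence
\begin{equation}\label{eq: max}
\nu=\max_{i\in J}\frac{|\psi_i|}{1-\delta_i}
\end{equation}
on $\U$. By homogeneity, a formula of this kind holds near every non-zero vector, so $\nu$ is LFC. If $F\subseteq\Y$ is a finite-dimensional subspace, finitely many of these neighbourhoods cover its unit sphere. With $J$ the union of the corresponding finite sets, \eqref{eq: max} holds on that sphere, and hence on $F$. Thus $\nu$ is polyhedral.

\begin{step}
The smooth norm.
\end{step}

For $i\in I$, let $\varrho_i\colon\R\to[0,\infty)$ be an even, convex, $C^\infty$-smooth function that vanishes on $[0,1-2\delta_i]$ and satisfies $\varrho_i(1-\delta_i)=1$. By convexity, $\varrho_i(t)>1$ for $|t|>1-\delta_i$. The function
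\[
\Phi\coloneqq\sum_{i\in I}\varrho_i\circ\psi_i\colon\Y\to[0,\infty]
\]
is even, convex, and lower semi-continuous, being the supremum of its finite partial sums. So the set $\D\coloneqq\{\Phi\leq1\}$ is symmetric, convex, and closed. Moreover, using \eqref{eq: nu},
\[
(1-2\e)\B_\Y\subseteq\D\subseteq\{\nu\leq1\}\subseteq\{\n<1\}.
\]
Hence $\D$ is the closed unit ball of a norm $\mu$ with $\n\leq\mu\leq(1-2\e)^{-1}\n$. Note that $\Phi(w)=1$ implies $\mu(w)=1$, since convexity and $\Phi(0)=0$ give $\Phi(tw)\geq t$ for $t>1$.

Let $\mu(y)=1$. Then $\|y\|<1$, and we take $\U$ and $J$ as in (b). On $\U$ we have $\Phi=g\circ L$, where
\[
Lz\coloneqq(\psi_i(z))_{i\in J}\in\R^J\qquad\text{and}\qquad g(u)\coloneqq\sum_{i\in J}\varrho_i(u_i).
\]
In particular, $\Phi$ is continuous at the point $y\in\partial\D$, so $g(Ly)=\Phi(y)=1$. By convexity, $\langle\nabla g(Ly),Ly\rangle\geq g(Ly)-g(0)=1$. Therefore the finite-dimensional Implicit Function theorem applies to the equation $g(u/s)=1$ at $(u,s)=(Ly,1)$. It gives a positive $C^\infty$-smooth function $h$, defined near $Ly$, with $h(Ly)=1$ and $g(u/h(u))=1$. If $z$ is close to $y$, then $w\coloneqq z/h(Lz)$ lies in $\U$, so $\Phi(w)=g(Lw)=1$ and $\mu(w)=1$. In other words, $\mu=h\circ L$ near $y$. By homogeneity, $\mu$ is $C^\infty$-smooth and LFC.

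Since $\e$ can be taken arbitrarily small, (i) and (ii) are proved, together with the corresponding approximation statements.
\end{proof}

\section{Partitions of unity}\label{Sec: partitions}
The \emph{support} of a function $f$ is the closure of $\{f\neq0\}$, and a \emph{bump} is a function with non-empty bounded support. A family of sets is \emph{uniformly discrete} if the mutual distances of its members have a positive lower bound, and \emph{$\sigma$-uniformly discrete} if it is a countable union of such families. Clause (iv) means that for every open cover of $\Y$ there are $C^\infty$-smooth LFC functions $\Y\to[0,1]$ with sum $1$, whose supports refine the cover and form a locally finite, $\sigma$-uniformly discrete family.

\begin{proof}[Proof of Theorem~\ref{Th A}\textup{(iii)} and \textup{(iv)}]
Let $\mathcal C$ be the set of all $C^\infty$-smooth LFC functions $\Y\to[0,1]$. It is closed under finite products and under $f\mapsto1-f$. Let $\mu$ be a norm as in (ii), and let $\theta\colon\R\to[0,1]$ be a $C^\infty$-smooth function equal to $1$ on $(-\infty,1/2]$ and to $0$ on $[1,\infty)$. For $x\in\Y$ and $r>0$, the function $y\mapsto\theta(\mu(y-x)/r)$ belongs to $\mathcal C$, equals $1$ near $x$, and is supported in $\{y\colon\mu(y-x)\leq r\}$. This proves (iii).

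Now fix an open cover of $\Y$. By compactness, for each $n$ and $A$ we can choose finitely many of the above bumps $b_{n,1,A},b_{n,2,A},\dots$, each supported in $T_{n,A}$ and in a member of the cover, so that every point of $K_{n,A}$ has a neighbourhood on which one of them is identically $1$. Put $b_{n,j,A}\coloneqq0$ for the remaining $j\in\N$. We enumerate the pairs $(n,j)$ by a single index $k\in\N$ and write $b_{k,A}$ accordingly.

For fixed $k$, the supports of the functions $b_{k,A}$ form a uniformly discrete family, by Fact~\ref{Fact: pieces}. So $g_k\coloneqq\sum_Ab_{k,A}$ locally coincides with one of its summands, and $g_k\in\mathcal C$. The functions
\[
f_{k,A}\coloneqq b_{k,A}\prod_{l<k}(1-g_l)
\]
therefore belong to $\mathcal C$, and their supports refine the cover and form a $\sigma$-uniformly discrete family. Each point of $\Y$ has an open neighbourhood $\U$ on which some $g_m$ is identically $1$. All $f_{k,A}$ with $k>m$ vanish on $\U$, while the supports of the others form $m$ uniformly discrete families. Hence the family of supports is locally finite. Finally, on $\U$ we have
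\[
\sum_{k,A}f_{k,A}=\sum_{k\leq m}g_k\prod_{l<k}(1-g_l)=1-\prod_{l\leq m}(1-g_l)=1.\qedhere
\]
\end{proof}

\section{\texorpdfstring{$C^1$}{C1}-smooth LUR norms}\label{Sec: C1 LUR}
We now know that an LUR norm on $\Y$ is the limit of a sequence of smooth norms. A weighted average of this sequence inherits $C^1$-smoothness from its terms and rotundity from its limit.

\begin{proof}[Proof of Theorem~\ref{Th A}\textup{(v)}]
By Lemma~\ref{Lemma: LUR}, it again suffices to approximate an equivalent LUR norm $\n$. Given $\e>0$, Section~\ref{Sec: main} provides $C^\infty$-smooth norms $\mu_j$ such that $\n^2\leq\mu_j^2\leq(1+\e/j)\n^2$ ($j\in\N$). Define a norm $N$ by
\[
N^2\coloneqq\sum_{j=1}^\infty2^{-j}\mu_j^2 ,
\]
so that $\n^2\leq N^2\leq(1+\e)\n^2$. The derivative of $\mu_j^2$ at $y\neq0$ has norm at most $2(1+\e)\|y\|$. Thus the series of derivatives converges in $\Y^*$, locally uniformly on $\Y\setminus\{0\}$, and $N$ is $C^1$-smooth.

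Suppose that $N(x)=N(x_k)=1$ and $Q_N(x,x_k)\to0$. For all $j$ and $k$,
\[
Q_{\n}(x,x_k)\leq Q_{\mu_j}(x,x_k)+\frac\e j\|x+x_k\|^2\leq Q_{\mu_j}(x,x_k)+\frac{4\e}j .
\]
By \eqref{eq: Q}, $\limsup_kQ_{\n}(x,x_k)\leq4\e/j$ for every $j$, so $Q_{\n}(x,x_k)\to0$. As $\n$ is LUR, $x_k\to x$. Hence $N$ is LUR, and the proof of Theorem~\ref{Th A} is complete.
\end{proof}

\end{document}
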